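\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{\widetilde{D}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]

\title{A short proof of the scaling limit for internal aggregation with multiple sources on the Sierpi\'nski gasket}
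\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freiberg, Heizmann, Kaiser and Sava-Huss showed that the divisible sandpile, rotor aggregation and internal DLA, started from a spread-out initial density on the level-$n$ Sierpi\'nski gasket graph, have a common scaling limit described by an obstacle problem. We derive all three limits from one deterministic criterion: a cluster converges as soon as its Green potential solves the discrete obstacle problem up to a small error. The error is zero for the sandpile, and it is bounded by the Cauchy--Schwarz inequality for rotor walks and by Azuma's inequality for random walks. The outer bound is then a count. A tentacle of macroscopic length needs order $2^n$ sites, whereas the error leaves room for only $O(n3^{n/2})$. The proof uses no heat kernel estimates, no Harnack inequality and no regularity of the free boundary.
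\end{abstract}

\section{Introduction}

In \emph{internal DLA} \cite{DF,LBG}, particles are released one after another on a graph, and each walks at random until it finds a vacant site. \emph{Rotor aggregation} replaces the random steps by deterministic ones, and the \emph{divisible sandpile} replaces the particles by a continuous mass that spreads until no site holds more than one unit \cite{LP09}. With a single source in $\Z^d$, all three models grow Euclidean balls \cite{LBG,LP09}. On the Sierpi\'nski gasket graph they grow balls of the graph metric \cite{CHST,CK,HS}, and fluctuation bounds for internal DLA are given in \cite{Hei}.

For general initial densities on $\Z^d$, Levine and Peres \cite{LP10} identified the common limit through an obstacle problem. Freiberg, Heizmann, Kaiser and Sava-Huss \cite{FHKS} carried this programme over to the gasket, and theirs is the only earlier proof we know of. It treats the models one at a time. For rotor aggregation it smooths the odometer by a lazy random walk, which calls for sub-Gaussian heat kernel bounds, and it uses the Harnack inequality. For internal DLA it combines the method of \cite{LBG} with an iteration over shells, after showing that the free boundary is a null set. Boundedness of the limit comes from an explicitly solved obstacle problem.

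\textbf{Our contribution.} We give one argument for the three models that needs none of these ingredients. From analysis on fractals it uses only the $\frac15$--$\frac25$ rule and the continuous Green function. To the final configuration $\nu_n$ obtained from $\sigma_n$ we attach the Green potential $v_n$ of $\sigma_n-\nu_n$. For the sandpile, $v_n$ is nonnegative and vanishes off the cluster. For the particle models, the same holds up to an error $e_n\le Cn3^{-n/2}$. By the maximum principle, $v_n$ converges to the continuum odometer, which gives the inner bound. Away from the limit shape a barrier improves this to $|v_n|\le e_n$ on a fixed coarse grid. On the gasket the Laplacian on a coarse grid is an exact average of the Laplacian on the fine one, so only $O(3^ne_n)$ sites can be occupied there. Since $\sqrt3<2$, these are too few to form a path of macroscopic length.

Several steps have precedents. The obstacle problem and the use of a barrier with constant Laplacian follow \cite{LP10,FHKS}, and functions with constant Laplacian on the gasket were computed by Huss and Sava-Huss \cite{HS}. Summing a Green function over an internal DLA cluster to get a martingale is the method of Jerison, Levine and Sheffield \cite{JLS}. The telescoping sum for rotor walks is that of Holroyd and Propp \cite{HP}; see also \cite{LP09}. The fact that $j$ particles extend a cluster by at most $j$ steps serves as the last stage of the shell iteration in \cite{Hei,FHKS}. What we add is the common criterion, and the coarse-grid count that makes this last fact sufficient without any iteration.

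\textbf{Main results.} Let $\SG\subset\R^2$ be the double-sided infinite gasket, $\SG_n$ its approximating graph of mesh $2^{-n}$, and $\mu$ a multiple of its Hausdorff measure; see Section~\ref{sec:gasket}. Closed Euclidean balls $B(x,r)$, interiors and closures are taken in $\SG$. Let $\G_L$ be the Green function of $\T_L=B(0,2^L)$. Given $\sigma:\SG\to[0,\infty)$, define on $\T_L$
\begin{gather*}
\gamma_L(x)=\int_{\T_L}\G_L(x,y)\big(1-\sigma(y)\big)\,d\mu(y),\\
s_L=\inf\{f:\ f\text{ is continuous and superharmonic},\ f\ge\gamma_L\},\qquad u_L=s_L-\gamma_L,
\end{gather*}
and put $u_L=0$ outside $\T_L$.

\begin{prop}\label{prop:D}
Let $\sigma$ be bounded and measurable with compact support. For all large $L$, the function $u=u_L$ does not depend on $L$, is continuous, and vanishes outside $\T_{L-1}$.
\end{prop}

Set $D=\{u>0\}$ and $\Dt=D\cup\{\sigma\ge1\}^\circ$. For $A\subseteq\SG$ write
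\[
A_\eps=\{x\in\SG:\dist(x,\SG\setminus A)\ge\eps\},\qquad A^\eps=\{x\in\SG:\dist(x,A)\le\eps\}.
\]
For sets $A_n\subseteq\SG_n$, the notation $A_n\to A$ means that for each $\eps>0$ the inclusions $A_\eps\cap\SG_n\subseteq A_n\subseteq A^\eps$ hold for all large $n$.

\begin{thm}[{\cite[Theorem 1.1]{FHKS}}]\label{thm:main}
Let $\sigma:\SG\to\N_0$ be bounded, compactly supported and $\mu$-almost everywhere continuous, and suppose that $\{\sigma\ge1\}$ is the closure of its interior. Start the three models on $\SG_n$ from
\begin{equation}\label{eq:sigman}
\sigma_n(x)=\bigg\lfloor\frac1{\mu(B(x,2^{-n-1}))}\int_{B(x,2^{-n-1})}\sigma\,d\mu\bigg\rfloor .
\end{equation}
Let $\DD_n$, $\RR_n$ and $\II_n$ be the sets of fully occupied sites for the divisible sandpile, rotor aggregation and internal DLA. Then $\DD_n\to\Dt$, $\RR_n\to\Dt$, and almost surely $\II_n\to\Dt$. Moreover, for each $\eps>0$ and all large $n$, the set $\DD_n^+$ of sites that topple in the sandpile satisfies
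\begin{equation}\label{eq:toppled}
D_\eps\cap\SG_n\subseteq\DD_n^+\subseteq\Dt^\eps .
\end{equation}
\end{thm}

\textbf{Remark.} In \cite{FHKS} the sandpile assertion is worded as $\DD_n^+\to\Dt$. By \eqref{eq:toppled} this is true whenever $\Dt=D$, but it fails in general: for $\sigma=\one_{B(0,1)}$ nothing topples, although $\Dt\ne\emptyset$. The sandpile cluster therefore has to be read as the set of fully occupied sites, the second of the two definitions discussed in \cite{FHKS}. This is the only change we make to the statement.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} describes the models and proves two lemmas on the gasket. Section~\ref{sec:sand} contains the deterministic criterion, together with Proposition~\ref{prop:D} and the sandpile limit. Sections~\ref{sec:rotor} and~\ref{sec:idla} check the criterion for rotor aggregation and internal DLA.

\section{Preliminaries}\label{sec:prelim}

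\subsection{Internal aggregation models}\label{sec:models}

Let $\sigma_n\ge0$ be a finitely supported function on the $4$-regular graph $\SG_n$.

\textbf{Divisible sandpile.} Start with mass $\sigma_n$ and run through a fixed sequence that lists every vertex infinitely often. If the current vertex has mass above $1$, it \emph{topples}, sending a quarter of the excess to each neighbour. The masses converge to a configuration $\nu_n\le1$, and the total mass emitted by each vertex is finite \cite{LP09,HS}.

\textbf{Internal DLA and rotor aggregation.} Here $\sigma_n$ is integer valued. List the starting points $x_1,\dots,x_m$, with $x$ appearing $\sigma_n(x)$ times. Particle $i$ starts at $x_i$ and occupies the first site it visits, possibly $x_i$ itself, that no earlier particle occupies. In internal DLA the particles follow independent simple random walks. In rotor aggregation each vertex sends successive departures to its four neighbours in a cyclic order; these orders and the initial rotors are arbitrary. In both cases $\nu_n$ is the indicator of the set of occupied sites.

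\textbf{The models in a ball.} We first run each model in a ball $\T=\T_L$ containing the support of $\sigma_n$ in its interior. The four corners $\partial\T$ act as sinks, so whatever arrives there stays there. Every particle then stops: a rotor walk that visited one vertex infinitely often would do the same for its neighbours, and so would reach a sink. We regard $\nu_n$ as a function from
\[
V_n=\SG_n\cap(\T\setminus\partial\T)
\]
to $[0,1]$, and call $x$ \emph{full} if $\nu_n(x)=1$. In each model a site passes something on only when it is full, and it stays full afterwards. This gives three properties.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item $\nu_n\ge\min(\sigma_n,1)$.
\item Every full site is joined by a path of full sites to a site where $\sigma_n\ge1$.
\item If no neighbour of $\partial\T$ is full, then nothing reaches $\partial\T$, and the model evolves exactly as it does on all of $\SG_n$.
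\end{enumerate}
For (P2), follow the transfers of mass or particles backwards in time.

\subsection{Sierpi\'nski gasket}\label{sec:gasket}

Let $K$ be the compact gasket with corners $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. Then $\SG$ is the union of $\bigcup_{j\ge0}2^jK$ and its mirror image in the vertical axis. For each $k\in\Z$ it is made up of translates of $2^{-k}K$, the \emph{$k$-cells}, which meet only at corners. The corners and sides of the $k$-cells form the graph $\SG_k$. Each $z\in\SG_k$ lies in two $k$-cells, whose union is the \emph{star} $S_k(z)$. The \emph{corners} of the star are the four neighbours of $z$ in $\SG_k$. Note that $\T_L=S_{-L}(0)$.

We normalize $\mu$ so that a $k$-cell has mass $\frac32\,3^{-k}$. Another normalization multiplies $u$ by a constant and changes neither $D$ nor \eqref{eq:sigman}. The stars $S_{n+1}(x)=B(x,2^{-n-1})$, $x\in\SG_n$, have mass $3^{-n}$ and tile $\SG$ up to a null set.

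\textbf{Laplacians.} For $x\in\SG_n$ let
\[
\Delta_nf(x)=5^n\Big(\frac14\sum_{y\sim x}f(y)-f(x)\Big).
\]
A continuous function $h$ is \emph{harmonic in $k$-cells} if $\Delta_nh=0$ on $\SG_n\setminus\SG_k$ for all $n>k$. Such a function is determined by its values on $\SG_k$, which are arbitrary, through the $\frac15$--$\frac25$ rule \cite[Section 1.3]{Str}: if a cell of level at least $k$ has corner values $a,b,c$, then the midpoint between the first two corners has value $(2a+2b+c)/5$. Let $\psi_z^k$ be the function of this kind that equals $\one_{\{z\}}$ on $\SG_k$. These functions are nonnegative and sum to $1$ over $z\in\SG_k$, and $\psi_z^k$ vanishes outside $S_k(z)$ and at its corners.

The first lemma is a standard form of decimation. It says that $\Delta_kf$ is an average of $\Delta_nf$.

\begin{lem}\label{lem:avg}
Let $k\le n$ and $z\in\SG_k$. Then $\sum_{y\in\SG_n}\psi_z^k(y)=3^{n-k}$, and every function $f$ on $S_k(z)\cap\SG_n$ satisfies
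\begin{equation}\label{eq:avg}
\sum_{y\in\SG_n}\psi_z^k(y)\,\Delta_nf(y)=3^{n-k}\Delta_kf(z).
\end{equation}
\end{lem}

\begin{proof}
In a $k$-cell, give weight $\frac12$ to the corners and weight $1$ to the other vertices of $\SG_n$. The total weight is $\frac32\,3^{n-k}$. The functions $\psi^k$ attached to the three corners sum to $1$, so by symmetry each has weighted sum $\frac12\,3^{n-k}$. Adding the two cells at $z$ proves the first claim.

If $h$ is harmonic in $j$-cells, the $\frac15$--$\frac25$ rule gives $\Delta_{j+1}h=3\Delta_jh$ on $\SG_j$. Hence $\Delta_n\psi_z^k$ equals $3^{n-k}\Delta_k\one_{\{z\}}$ on $\SG_k$ and vanishes on $\SG_n\setminus\SG_k$. Now \eqref{eq:avg} follows from the symmetry of $\Delta_n$ and $\Delta_k$.
\end{proof}

The second lemma supplies a substitute for the function $|x-z|^2$ on $\Z^d$.

\begin{lem}\label{lem:barrier}
Let $k\le n$ and $z\in\SG_k$. Let $q$ be the function on $S_k(z)\cap\SG_n$ that equals $5^{-k}$ at the four corners and satisfies $\Delta_nq=1$ at all other vertices. Then $q(z)=0$ and $q\ge0$.
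\end{lem}

\begin{proof}
By Lemma~\ref{lem:avg}, $\Delta_jq=1$ at the non-corner vertices of $S_k(z)\cap\SG_j$ for every $k\le j\le n$. The case $j=k$ gives $q(z)=0$. For $k\le j<n$, take a $j$-cell of the star with corner values $a,b,c$. Solving $\Delta_{j+1}q=1$ at its three midpoints, as in \cite[Theorem A.1]{HS}, shows that the midpoint between the first two corners has value
\[
\frac{2a+2b+c}5-\frac2{5^{j+1}}=\frac{a+b}5+\frac{a+b+c-2\cdot5^{-j}}5 .
\]
Call a $j$-cell good if $a,b,c\ge0$ and $a+b+c\ge2\cdot5^{-j}$. In a good cell, the subcell at the first corner has corner values at least $a$, $\frac{a+b}5$ and $\frac{a+c}5$. Their sum is at least $\frac{a+b+c}5$, so this subcell is good, and likewise the other two. The two $k$-cells are good, hence so are all $n$-cells of the star.
\end{proof}

\textbf{Green function.} The Green function $\G=\G_L$ of $\T=\T_L$ has the following properties.
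\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item $\G$ is continuous, symmetric and nonnegative on $\T\times\T$, and $\G(x,y)=0$ for $x\in\partial\T$.
\item For $y\in V_n$, the function $\G(\cdot,y)$ is harmonic in $n$-cells, and $\Delta_n\G(\cdot,y)=-3^n\one_{\{y\}}$ on $V_n$.
\end{enumerate}
For a single cell with zero boundary values these are textbook facts; see \cite[Section 3.5]{Kig} or \cite[Section 2.6]{Str}. The kernel $\G$ is the sum of the Green functions of the two halves of $\T$ and the term $(5/3)^L\psi_0^{-L}(x)\psi_0^{-L}(y)$. Scaling gives
\begin{equation}\label{eq:scale}
\max\G_L=(5/3)^L\max\G_0 .
\end{equation}

A continuous function $f$ on $\T$ is \emph{superharmonic} if $\Delta_jf\le0$ on $V_j$ for all large $j$. By (G2), this holds for $\G(\cdot,y)$ when $y\in V_n$. One may instead ask for a nonpositive weak Laplacian, as in \cite{FHKS}, without changing $s_L$. Indeed, such functions are superharmonic in our sense, and the majorants constructed in Lemma~\ref{lem:conv} are uniform limits of such functions by (G1).

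\section{Scaling limit for the divisible sandpile}\label{sec:sand}

We study the sandpile in a form that tolerates errors, so that the results also apply to the particle models. Write $F=\{\sigma\ge1\}$. We only need the following assumptions on the initial densities.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item The functions $\sigma$ and $\sigma_n$ are nonnegative, uniformly bounded, and vanish outside a fixed ball $\T_l$, $l\ge0$.
\item $3^{-n}\sum_{y\in\SG_n}\sigma_n(y)\varphi(y)\to\int\sigma\varphi\,d\mu$ for every continuous $\varphi$.
\item $F$ is the closure of its interior, and there is $\lambda\in[0,1)$ such that, for each $\eps>0$ and all large $n$, we have $\sigma_n\ge1$ on $F_\eps$ and $\sigma_n\le\lambda$ outside $F^\eps$.
\end{enumerate}
In the setting of Theorem~\ref{thm:main}, (A1) and (A3) are immediate, with $\lambda=0$. Since $\sigma$ is integer valued, it is constant near each point of continuity. The step function equal to $\sigma_n(x)$ on $S_{n+1}(x)$ therefore converges to $\sigma$ boundedly and almost everywhere, which gives (A2).

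Fix $\T=\T_L$ with $L>l$. Constants $C,c>0$ do not depend on $n$.

\begin{defn}\label{def:error}
The \emph{potential} of a configuration $\nu_n:V_n\to[0,1]$ is
\[
v_n(x)=3^{-n}\sum_{y\in V_n}\G(x,y)\big(\sigma_n(y)-\nu_n(y)\big),\qquad x\in\T .
\]
We say that $\nu_n$ has \emph{error at most} $e_n\ge0$ if
\[
v_n\ge-e_n\ \text{ on }V_n\qquad\text{and}\qquad v_n\le e_n\ \text{ on }\{\nu_n<1\}.
\]
\end{defn}

By (G1) and (G2), $v_n$ is harmonic in $n$-cells, vanishes on $\partial\T$, and satisfies
\begin{equation}\label{eq:lap}
\Delta_nv_n=\nu_n-\sigma_n\quad\text{on }V_n .
\end{equation}
For the sandpile, the \emph{odometer}, defined as $5^{-n}$ times the mass emitted by a vertex, solves the same Dirichlet problem and so equals $v_n$ on $V_n$. It is nonnegative and vanishes at sites that are not full. Thus \emph{the sandpile has error $0$}.

\subsection{Convergence of odometers}

\begin{lem}\label{lem:conv}
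Assume (A1) and (A2). If $\nu_n$ has error at most $e_n$ and $e_n\to0$, then $v_n\to u_L$ uniformly on $\T$.
\end{lem}

\begin{proof}
Write $v_n=s^n-\gamma^n$, where
\[
s^n=3^{-n}\sum_{y\in V_n}\G(\cdot,y)\big(1-\nu_n(y)\big),\qquad
\gamma^n=3^{-n}\sum_{y\in V_n}\G(\cdot,y)\big(1-\sigma_n(y)\big).
\]
By (A2) and convergence of Riemann sums, $\gamma^n\to\gamma_L$ pointwise. The $\gamma^n$ are equicontinuous by (G1), so $\eta_n:=\|\gamma^n-\gamma_L\|_\infty\to0$. It remains to show that $|s^n-s_L|\le e_n+\eta_n$.

Since $v_n$ is harmonic in $n$-cells, $v_n\ge-e_n$ on all of $\T$. Hence $s^n+e_n+\eta_n$ is a continuous superharmonic majorant of $\gamma_L$, and so it is at least $s_L$.

Conversely, let $f$ be any such majorant. On the set $Y=\partial\T\cup\{\nu_n<1\}$ we have
\[
s^n=\gamma^n+v_n\le f+\eta_n+e_n .
\]
For large $j$, (G2) gives $\Delta_j(s^n-f)\ge0$ on $V_j\setminus Y$. By the maximum principle, $s^n\le f+\eta_n+e_n$ on $V_j$, and by continuity this holds on $\T$. Take the infimum over $f$.
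\end{proof}

Where there are no sources, a potential that is merely small must be as small as the error.

\begin{lem}\label{lem:small}
Let $\nu_n$ have error at most $e_n$. Let $k\le n$, $z\in\SG_k$ and $\lambda\in[0,1)$. Suppose that $S_k(z)\subseteq\T\setminus\partial\T$, that $\sigma_n\le\lambda$ on this star, and that $v_n\le(1-\lambda)5^{-k}$ at its corners. Then $v_n(z)\le e_n$.
\end{lem}

\begin{proof}
Take $q$ from Lemma~\ref{lem:barrier} and let $f=v_n-(1-\lambda)q$. At the corners $f\le0$, and at sites that are not full $f\le v_n\le e_n$. At the remaining sites of the star, \eqref{eq:lap} gives $\Delta_nf=\lambda-\sigma_n\ge0$. By the maximum principle, $v_n(z)=f(z)\le e_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Choose $\sigma_n$ satisfying (A1) and (A2), for example the averages of $\sigma$ over the stars $S_{n+1}(x)$, and run the sandpile in $\T_L$. By Lemma~\ref{lem:conv}, $u_L$ is the uniform limit of the $v_n$. It is therefore continuous and vanishes on $\partial\T_L$.

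By (A1) and \eqref{eq:scale}, $v_n\le C(5/3)^L$ with $C$ independent of $n$ and $L$. Let $L\ge l+3$ be so large that this bound is at most $5^{L-2}$. If $z$ is a corner of $\T_{L-1}$, the star $S_{2-L}(z)$ lies in the annulus $2^{L-2}\le|x|\le3\cdot2^{L-2}$, where $\sigma_n=0$. Lemma~\ref{lem:small} with $\lambda=e_n=0$ gives $v_n(z)=0$. Thus $v_n$ vanishes on $\partial\T_{L-1}\cup\partial\T_L$, and $\Delta_nv_n=\nu_n\ge0$ on $V_n\setminus\T_{L-1}$. By the maximum principle, $v_n=0$ on $V_n\setminus\T_{L-1}$.

So no mass reaches $\partial\T_L$, and on $V_n$ the function $v_n$ is the odometer of the sandpile on the whole graph $\SG_n$, which does not depend on $L$. Letting $n\to\infty$ proves the claims on the dense set $\bigcup_n\SG_n$, and hence everywhere.
\end{proof}

From now on we fix $L\ge l+3$ as in Proposition~\ref{prop:D}, so that $\Dt\subseteq\T_{L-1}$.

\subsection{Convergence of domains}

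\begin{thm}\label{thm:crit}
Assume (A1)--(A3). Let $\nu_n:V_n\to[0,1]$ satisfy (P1) and (P2) and have error at most $e_n$, where $3^ne_n=o(2^n)$. Then $\{\nu_n=1\}\to\Dt$.
\end{thm}

\begin{proof}
Fix $0<\eps\le1$. All statements below are for large $n$.

\emph{Inner estimate.} As $\eta\downarrow0$, the open sets $\{u>\eta\}\cup\{\dist(\cdot,\SG\setminus F)>\eta\}$ increase to $\Dt$. So one of them contains the compact set $\Dt_\eps$. On $\{u>\eta\}$ we have $v_n>e_n$ by Lemma~\ref{lem:conv}, so every site there is full. On $F_\eta$ every site is full by (A3) and (P1).

\emph{Outer estimate.} If $F=\emptyset$ there are no full sites, by (A3) and (P2), so we may assume $\Dt\ne\emptyset$. Let $d=\dist(\cdot,\Dt)$, and consider the shells
\[
W=\{\eps/2\le d\le\eps\}\subseteq W'=\{\eps/4<d<2\eps\}\subseteq\T\setminus\partial\T .
\]
Fix $k$ with $3\cdot2^{-k}<\eps/4$. Since $F$ lies in the closure of $\Dt$, (A3) gives $\sigma_n\le\lambda$ on $\{d>\eps/4\}$. Since $u=0$ on $W'$, Lemma~\ref{lem:conv} gives $v_n\le(1-\lambda)5^{-k}$ on $W'$.

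Let $Z$ be the finite set of $z\in\SG_k$ whose star $S_k(z)$ meets $W$. For $z\in Z$, the stars of $z$ and of its four neighbours in $\SG_k$ lie in $W'$. By Lemma~\ref{lem:small}, $v_n\le e_n$ at these neighbours, while $v_n(z)\ge-e_n$. Hence $\Delta_kv_n(z)\le2\cdot5^ke_n$, and \eqref{eq:avg} and \eqref{eq:lap} yield
\[
\sum_{y\in\SG_n}\psi_z^k(y)\big(\nu_n(y)-\sigma_n(y)\big)\le2\,(5/3)^k\,3^ne_n .
\]
On $W'$, (P1) gives $\nu_n-\sigma_n\ge(1-\lambda)\one_{\{\nu_n=1\}}$. On $W$ we have $\sum_{z\in Z}\psi_z^k=1$. Summing over $z\in Z$, we obtain
\begin{equation}\label{eq:count}
\#\{\text{full sites in }W\}\le\frac{2|Z|(5/3)^k}{1-\lambda}\,3^ne_n=o(2^n).
\end{equation}

Suppose that some full site has $d>\eps$. By (P2), a path of full sites leads from it to a site with $\sigma_n\ge1$, where $d\le\eps/4$. Each step changes $d$ by at most $2^{-n}$, so the path contains at least $\eps2^{n-1}-1$ distinct sites of $W$. This contradicts \eqref{eq:count}.
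\end{proof}

The set $\Dt^\eps$ with $\eps=1$ contains no neighbour of $\partial\T$. So by (P3), \emph{whenever Theorem~\ref{thm:crit} applies to one of the three models in $\T$, its conclusion holds for that model on all of $\SG_n$.}

\begin{cor}\label{cor:sand}
Under (A1)--(A3), $\DD_n\to\Dt$ and \eqref{eq:toppled} holds.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:crit} with $e_n=0$. For \eqref{eq:toppled}, note that $\DD_n^+=\{x\in V_n:v_n(x)>0\}\subseteq\DD_n$, and that $v_n\to u$ uniformly, with $u$ bounded away from $0$ on the compact set $D_\eps$.
\end{proof}

\section{Scaling limit for rotor aggregation}\label{sec:rotor}

In this section and the next, $\sigma_n$ is integer valued. By (A1) the number of particles is $m\le C3^n$, and also $|V_n|\le C3^n$. Let $y_i\in V_n\cup\partial\T$ be the site where particle $i$ stops. Fix $x\in V_n$ and write $g=\G(x,\cdot)$. Since $g=0$ on $\partial\T$, both particle models satisfy
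\begin{equation}\label{eq:sum}
3^nv_n(x)=\sum_{i=1}^m\big(g(x_i)-g(y_i)\big).
\end{equation}

\begin{thm}\label{thm:rotor}
Under (A1)--(A3), $\RR_n\to\Dt$.
\end{thm}

\begin{proof}
Let $U(y)$ be the total number of departures from $y$, and $N(y,y')$ the number of steps from $y$ to its neighbour $y'$. The rotor rule gives $|N(y,y')-U(y)/4|\le1$. Telescoping \eqref{eq:sum} along the trajectories, we get
\[
3^nv_n(x)=\sum_{y\in V_n}\sum_{y'\sim y}N(y,y')\big(g(y)-g(y')\big).
\]
With $U(y)/4$ in place of $N(y,y')$, the right side becomes $-5^{-n}\sum_yU(y)\Delta_ng(y)$, which equals $(3/5)^nU(x)$ by (G2). Summation by parts and (G2) also give
\[
\sum_{y\in V_n}\sum_{y'\sim y}\big(g(y)-g(y')\big)^2\le-8\cdot5^{-n}\sum_{y\in V_n}g(y)\Delta_ng(y)=8\,(3/5)^n\,\G(x,x).
\]
The double sum has at most $C3^n$ terms, so by the Cauchy--Schwarz inequality
\[
\big|3^nv_n(x)-(3/5)^nU(x)\big|\le\sum_{y\in V_n}\sum_{y'\sim y}|g(y)-g(y')|\le C\,(9/5)^{n/2},
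\]
uniformly in $x$. Now $U(x)\ge0$, with equality if $x$ is not full. Hence $\nu_n$ has error at most $e_n$, where $3^ne_n=C(9/5)^{n/2}=o(2^n)$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\section{Scaling limit for internal DLA}\label{sec:idla}

We use Azuma's inequality \cite{Azu}: if $M$ is a sum of $m$ martingale differences, each bounded in absolute value by $\Gamma$, then $\PP[|M|>t]\le2\exp(-t^2/(2m\Gamma^2))$.

\begin{thm}\label{thm:idla}
Under (A1)--(A3), $\II_n\to\Dt$ almost surely, for any joint law of the clusters $\II_n$.
\end{thm}

\begin{proof}
Let $\FF_i$ be generated by the trajectories of the first $i$ particles, and put
\[
M(x)=\sum_{i=1}^m\big(\E[g(y_i)\mid\FF_{i-1}]-g(y_i)\big).
\]
The summands are martingale differences bounded by $\max\G$. By (G2), $\Delta_ng\le0$ on $V_n$, with equality except at $x$. Optional stopping therefore gives
\[
\E[g(y_i)\mid\FF_{i-1}]\le g(x_i).
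\]
Equality holds if $x$ is still vacant when particle $i$ starts, because the particle then never steps out of $x$. Comparing with \eqref{eq:sum}, we find
\[
3^nv_n(x)\ge M(x),\qquad\text{with equality if $x$ is not full at the end.}
\]
So $\nu_n$ has error at most $e_n=3^{-n}\max_{x\in V_n}|M(x)|$. Azuma's inequality and a union bound give
\[
\PP\big[3^ne_n>n3^{n/2}\big]\le C3^ne^{-cn^2}.
\]
By the Borel--Cantelli lemma, almost surely $3^ne_n\le n3^{n/2}=o(2^n)$ for all large $n$. On this event Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We checked (A1)--(A3) for the densities \eqref{eq:sigman} at the start of Section~\ref{sec:sand}. The theorem follows from Corollary~\ref{cor:sand} and Theorems~\ref{thm:rotor} and~\ref{thm:idla}.
\end{proof}

\textbf{Comments.} Assumptions (A1)--(A3) also cover the more general initial densities in the model-by-model theorems of \cite{FHKS}. There $\sigma_n$ converges to $\sigma$ almost everywhere, either directly or after smoothing by $\kappa(n)=o(2^n)$ steps of a lazy random walk. Both conditions imply (A2), since the walk has a symmetric kernel and moves by at most $\kappa(n)2^{-n}\to0$. The regularity of $\partial\Dt$ studied in \cite{FHKS} is a separate matter, which we neither use nor reprove. Finally, the count \eqref{eq:count} succeeds for internal DLA because the square root of the volume, $3^{n/2}$, is much smaller than the diameter $2^n$. This reflects the fact that the gasket has dimension below $2$, and the same count would not suffice on $\Z^d$ for $d\ge2$.

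\end{document}
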